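\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Short Proof of the Trace Theorem\\[1mm] for Modulation Spaces}

\vspace*{0.6cm}

\begin{minipage}{12.5cm}
\footnotesize {\bf Abstract.} Feichtinger, Huang and Wang showed that the
trace is a retraction from $M^s_{p,q,\,p\wedge q\wedge1}(\R^n)$ onto
$M^s_{p,q}(\R^{n-1})$. We give a self-contained proof for all
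$0<p,q\le\infty$ and $s\in\R$ which needs no maximal function, no
convolution inequality and no division into cases. We also show that the
index $p\wedge q\wedge1$ is optimal for every $p$ and $q$.
\end{minipage}
\end{center}

\section{Introduction}

The modulation spaces $M^s_{p,q}$ go back to Feichtinger \cite{Fei}. To
define them, one cuts the frequency space into unit cubes, measures each
piece $\Box_kf$ of a distribution $f$ in $L^p$, and takes a weighted
$\ell^q$ norm over $k$. Besov spaces are built in the same way from dyadic
shells. The uniform covering has a feature which the dyadic one lacks: the
covering of $\R^n$ is the product of those of $\R^{n-1}$ and $\R$. We will
see that this makes the trace theorem for modulation spaces almost immediate.

Let $n\ge2$ and write $x=(\bar x,x_n)\in\R^{n-1}\times\R$. Elements of
modulation spaces need not be functions, so we first say what restriction to
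$\{x_n=0\}$ means. For $f\in\Sc'(\R^n)$ and $\varphi\in\Sc(\R^{n-1})$, define
$f_\varphi\in\Sc'(\R)$ by
$\langle f_\varphi,\theta\rangle=\langle f,\varphi\otimes\theta\rangle$.

\begin{defn}\label{def}
If every $f_\varphi$ is a continuous function and
$\varphi\mapsto f_\varphi(0)$ is a tempered distribution, this distribution is
called the trace of $f$ and is denoted by $\Tr f$. Given quasi-normed spaces
$X\subset\Sc'(\R^n)$ and $Y\subset\Sc'(\R^{n-1})$, we call $\Tr$ a retraction
from $X$ onto $Y$ if it is defined on all of $X$, is bounded from $X$ to $Y$,
and has a bounded linear right inverse.
\end{defn}

This is the usual distributional trace, cf.\ \cite{Jo}. For a continuous $f$
of polynomial growth it is just $f(\cdot,0)$.

Traces of modulation spaces were first studied by Feichtinger \cite{Fei} and,
by means of maximal inequalities, by Triebel \cite{Tr1}. Feichtinger, Huang
and Wang \cite{FHW} found a sharp result in terms of the anisotropic spaces
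$M^s_{p,q,r}$, whose definition is recalled in Section \ref{sec2}. Cunanan and
Tsutsui \cite{CT} adapted their method to Wiener amalgam spaces. Toft, Bhimani
and Manna \cite{TBM} obtained trace theorems for general moderate weights,
using Gabor expansions for test functions and then extension and embedding
arguments. Our purpose is to give a simple proof of the main theorem of
\cite{FHW}, in the full range stated in the arXiv version of that paper.

\begin{thm}[Feichtinger, Huang and Wang]\label{main}
Assume that $n\ge2$, $s\in\R$ and $0<p,q\le\infty$, and put
$r=p\wedge q\wedge1$. Then $\Tr$ is a retraction from $M^s_{p,q,r}(\R^n)$ onto
$M^s_{p,q}(\R^{n-1})$.
\end{thm}

An example in \cite{FHW} shows that $r$ cannot be replaced by an index larger
than $1$. In fact it can never be increased.

\begin{prop}\label{sharp}
Let $n,s,p,q,r$ be as in Theorem \ref{main} and let $0<\rho\le\infty$. If
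$\|f(\cdot,0)\|_{M^s_{p,q}}\lesssim\|f\|_{M^s_{p,q,\rho}}$ for all
$f\in\Sc(\R^n)$, then $\rho\le r$.
\end{prop}

As in \cite{FHW}, the theorem has a consequence for the isotropic spaces.

\begin{cor}\label{cor}
If in addition $s\ge0$ and $\delta>1/r-1/q$, then $\Tr$ is bounded from
$M^{s+\delta}_{p,q}(\R^n)$ to $M^s_{p,q}(\R^{n-1})$.
\end{cor}

The proof in \cite{FHW} decomposes $f$ in $\R^n$, restricts each piece to the
hyperplane, and decomposes the result again in $\R^{n-1}$. The restriction is
controlled by Peetre's maximal inequality. The second decomposition produces
sums over neighbouring cubes, which are estimated by Young's inequality if
$p\ge1$ and by a convolution inequality for band-limited functions if $p<1$.
Four ranges of $(p,q)$ are treated separately.

We decompose $f$ in the normal variable only. The decomposition on the
hyperplane then supplies exactly the missing factor of $\Box_k$, and there is
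no second operator to estimate. For $f\in\Sc$ the whole argument is
\[
\big|\Box_{\bar k}[f(\cdot,0)](\bar x)\big|
=\Big|\sum_{j\in\Z}\Box_{(\bar k,j)}f(\bar x,0)\Big|
\lesssim\sum_{j\in\Z}\|\Box_{(\bar k,j)}f(\bar x,\cdot)\|_{L^p(\R)},
\]
followed by the $r$-triangle inequality in $\ell^q(L^p)$. The inequality used
here is Nikol'skii's, on the line, and we prove it below. The same estimate
shows that the trace exists for every $f\in M^s_{p,q,r}$, so no density
argument is needed and infinite exponents are included.

The idea of applying Nikol'skii's inequality in the normal variable, and of
deducing continuity in that variable from it, is taken from Johnsen's work on
Besov spaces \cite{Jo}. There the pieces are put together by convergence
theorems for series with spectral conditions, a step which the identity above
makes unnecessary. The product structure of $\Box_k$ is used in \cite{FHW,CT}
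for the right inverse, and we keep their right inverse. What we add is its use
in the direct estimate. The results of \cite{FHW} on $\alpha$-modulation and
Besov spaces are not considered here.

We close the introduction with notation. We put $a\wedge b=\min(a,b)$,
$\langle k\rangle=(1+|k|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The
pairing $\langle\cdot,\cdot\rangle$ of $\Sc'$ and $\Sc$ is bilinear, and series
in $\Sc'$ converge weakly. The Fourier transform is
$\F f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and the spectrum of
$f$ is $\supp\widehat f$. The constant implied in $A\lesssim B$ depends only on
the dimension, the exponents and the fixed auxiliary functions.

\section{Modulation spaces}\label{sec2}

\subsection{The uniform decomposition}

Fix $\sigma\in C_c^\infty(\R)$ with $\sum_{j\in\Z}\sigma(\cdot-j)=1$, and
$a>0$ with $\supp\sigma\subset[-a,a]$. For $d\ge1$, $k\in\Z^d$ and
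$f\in\Sc'(\R^d)$, put
\[
\psi_k(\xi)=\prod_{i=1}^d\sigma(\xi_i-k_i),\qquad K_k=\F^{-1}\psi_k,\qquad
\Box_kf(x)=\langle f,K_k(x-\cdot)\rangle .
\]
The length of the index indicates the dimension. The function
$\Box_kf=\F^{-1}\psi_k\F f$ is smooth, its spectrum lies in $k+[-a,a]^d$, and
$f=\sum_k\Box_kf$ in $\Sc'$. By construction,
\begin{equation}\label{prod}
K_{(\bar k,j)}=K_{\bar k}\otimes K_j,\qquad \bar k\in\Z^{n-1},\ j\in\Z .
\end{equation}
The partition used in \cite{FHW} is of this form. It is obtained from a bump
function $\eta$ by normalizing the products $\prod_i\eta(2(\xi_i-k_i))$, and
the normalizing sum factors, so that
$\sigma(t)=\eta(2t)/\sum_j\eta(2(t-j))$. Thus we work with the very
quasi-norms of \cite{FHW}, and no equivalence of quasi-norms is required.

\subsection{Isotropic and anisotropic spaces}

Let $s\in\R$ and $0<p,q,\rho\le\infty$. The space $M^s_{p,q}(\R^d)$ consists of
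the $g\in\Sc'(\R^d)$ for which
\[
\|g\|_{M^s_{p,q}}
=\big\|\big(\langle k\rangle^s\|\Box_kg\|_p\big)_{k\in\Z^d}\big\|_{\ell^q}
<\infty .
\]
For $f\in\Sc'(\R^n)$ and $j\in\Z$ we write
\[
b_j(f)=\big\|\big(\langle\bar k\rangle^s
\|\Box_{(\bar k,j)}f\|_{L^p(\R^n)}\big)_{\bar k\in\Z^{n-1}}\big\|_{\ell^q},
\qquad
\|f\|_{M^s_{p,q,\rho}}=\big\|(b_j(f))_{j\in\Z}\big\|_{\ell^\rho}.
\]
The space $M^s_{p,q,\rho}(\R^n)$ consists of the $f$ for which the last
quantity is finite.

\section{Proof of Theorem \ref{main}}

We use two standard lemmas, and include their proofs so that nothing is
assumed. The first is Nikol'skii's inequality, with a version of the classical
argument (see \cite[Chapter 1]{Tr2}).

\begin{lem}\label{nik}
Let $0<p\le\infty$. If $u\in\Sc'(\R^d)$ has its spectrum in a translate of
$[-a,a]^d$, then $\|u\|_\infty\lesssim\|u\|_p$.
\end{lem}
{\bf Proof.} Fix $H\in\Sc(\R^d)$ with $H(0)=1$ and spectrum in $[-1,1]^d$.
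Since $u$ is smooth and its derivatives grow at most polynomially, $v=uH$ is a
Schwartz function. Its spectrum lies in a cube of side $2a+2$. With
$\gamma=p\wedge1$, Fourier inversion gives
\[
\|v\|_\infty\lesssim\|\widehat v\|_\infty\le\|v\|_1
\le\|v\|_\infty^{1-\gamma}\|v\|_\gamma^\gamma .
\]
As $\|v\|_\infty$ is finite, we get
$|u(0)|\le\|v\|_\infty\lesssim\|uH\|_\gamma\lesssim\|u\|_p$, the last step by
H\"older's inequality. Apply this to the translates of $u$. \hfill$\Box$

\begin{lem}\label{basic}
Let $s\in\R$, $0<p,q\le\infty$ and $r=p\wedge q\wedge1$.

{\rm(i)} There is a continuous seminorm $\nu$ on $\Sc(\R^d)$ such that
$|\langle g,\varphi\rangle|\le\nu(\varphi)\|g\|_{M^s_{p,q}}$ for all
$g\in M^s_{p,q}(\R^d)$ and $\varphi\in\Sc(\R^d)$.

{\rm(ii)} If $g=\sum_jg_j$ in $\Sc'(\R^d)$, then
$\|g\|^r_{M^s_{p,q}}\le\sum_j\|g_j\|^r_{M^s_{p,q}}$.
\end{lem}
{\bf Proof.} (i) Take $\chi\in C_c^\infty$ equal to $1$ on $[-a,a]^d$, and put
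$\varphi_k=\F(\chi(\cdot-k)\F^{-1}\varphi)$. Then
$\langle\Box_kg,\varphi\rangle=\langle\Box_kg,\varphi_k\rangle$, so by Lemma
\ref{nik},
\[
|\langle g,\varphi\rangle|\le\sum_k\|\Box_kg\|_\infty\|\varphi_k\|_1
\lesssim\|g\|_{M^s_{p,q}}\sum_k\langle k\rangle^{-s}\|\varphi_k\|_1 .
\]
The last sum is a continuous seminorm of $\varphi$, because
$\|\varphi_k\|_1\lesssim\max_{|\beta|\le d+1}\sup_{k+\supp\chi}
|\partial^\beta\F^{-1}\varphi|$.

(ii) We have $\Box_kg=\sum_j\Box_kg_j$ pointwise, hence
$|\Box_kg|^r\le\sum_j|\Box_kg_j|^r$. Multiply by $\langle k\rangle^{sr}$ and use
Minkowski's inequality in $\ell^{q/r}(L^{p/r})$, where $p/r,q/r\ge1$.
\hfill$\Box$

\medskip

Now put $X=M^s_{p,q,r}(\R^n)$ and $Y=M^s_{p,q}(\R^{n-1})$, and let $f\in X$.

\medskip

{\it Step 1. One normal frequency.} For $j\in\Z$ and $t\in\R$, define
$g_{j,t}\in\Sc'(\R^{n-1})$ by
\[
\langle g_{j,t},\varphi\rangle=\Box_jf_\varphi(t)
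=\langle f,\varphi\otimes K_j(t-\cdot)\rangle .
\]
For $\varphi=K_{\bar k}(\bar x-\cdot)$, in view of \eqref{prod}, this reads
\begin{equation}\label{key}
\Box_{\bar k}g_{j,t}(\bar x)=\Box_jf_\varphi(t)=\Box_{(\bar k,j)}f(\bar x,t).
\end{equation}
As a function of $t$, the middle term has its spectrum in $j+[-a,a]$. So Lemma
\ref{nik} with $d=1$ yields
\[
|\Box_{\bar k}g_{j,t}(\bar x)|
\lesssim\|\Box_{(\bar k,j)}f(\bar x,\cdot)\|_{L^p(\R)} .
\]
Taking the $L^p$ norm in $\bar x$ and then the weighted $\ell^q$ norm in
$\bar k$, we obtain
\begin{equation}\label{slab}
\|g_{j,t}\|_Y\lesssim b_j(f),\qquad\text{uniformly in $j$ and $t$.}
\end{equation}

{\it Step 2. Summation.} By \eqref{slab} and Lemma \ref{basic}(i),
$\|\Box_jf_\varphi\|_\infty\lesssim\nu(\varphi)\,b_j(f)$, and
$\sum_jb_j(f)\le\|f\|_X$ since $r\le1$. Hence the series
$f_\varphi=\sum_j\Box_jf_\varphi$ converges uniformly, $f_\varphi$ is
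continuous, and $|f_\varphi(0)|\lesssim\nu(\varphi)\|f\|_X$. Thus $\Tr f$ exists
and equals $\sum_jg_{j,0}$. By Lemma \ref{basic}(ii) and \eqref{slab},
\[
\|\Tr f\|_Y^r\le\sum_j\|g_{j,0}\|_Y^r\lesssim\sum_jb_j(f)^r=\|f\|_X^r .
\]

{\it Step 3. The right inverse.} Fix $h\in\Sc(\R)$ with $h(0)=1$ and spectrum in
$[-1,1]$. For $g\in Y$ put $Eg=g\otimes h$. Then
$(Eg)_\varphi=\langle g,\varphi\rangle h$, so $\Tr Eg=g$. By \eqref{prod},
$\Box_{(\bar k,j)}Eg=\Box_{\bar k}g\otimes\Box_jh$, whence
\[
\|Eg\|_X=\big\|(\|\Box_jh\|_p)_j\big\|_{\ell^r}\,\|g\|_Y .
\]
The first factor is finite, because the $\Box_jh$ are Schwartz functions and
only finitely many of them are nonzero. This proves the theorem. \hfill$\Box$

\begin{rem}\rm
By \eqref{key},
$\Tr f=\sum_j\sum_{\bar k}\Box_{\bar k}g_{j,0}=\sum_{k\in\Z^n}(\Box_kf)(\cdot,0)$.
The series converges absolutely against each test function, by \eqref{slab} and
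the proof of Lemma \ref{basic}(i). So the trace of Definition \ref{def} is the
one computed in \cite{FHW}.
\end{rem}

\section{Proof of Proposition \ref{sharp} and Corollary \ref{cor}}

Neither statement is needed for Theorem \ref{main}. We keep the notation $Y$ and
$h$ of the previous section.

\medskip

\noindent{\bf Proof of Proposition \ref{sharp}.} Fix an integer $L>2a+2$. Given
$g_1,\dots,g_N\in\Sc(\R^{n-1})$ with $\|g_m\|_Y=1$, put
\[
f(x)=\sum_{m=1}^Ng_m(\bar x)\,e^{iLmx_n}h(x_n).
\]
Each interval $j+[-a,a]$ meets at most one of the intervals $Lm+[-1,1]$, and
$\|\Box_j(e^{iLm\,\cdot}h)\|_p=\|\Box_{j-Lm}h\|_p$. Therefore
$\|f\|_{M^s_{p,q,\rho}}=N^{1/\rho}\|(\|\Box_jh\|_p)_j\|_{\ell^\rho}$, and the
hypothesis gives
\begin{equation}\label{test}
\|g_1+\dots+g_N\|_Y\lesssim N^{1/\rho}.
\end{equation}
Take $g\in\Sc(\R^{n-1})$ with spectrum in $[-1,1]^{n-1}$ and $\|g\|_Y=1$. We make
three choices of the $g_m$. The first is a variant of the example in \cite{FHW},
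and distant translates as in the third are used similarly in \cite{Jo}.

(a) If $g_m=g$, the left side of \eqref{test} is $N$.

(b) If $g_m=e^{iLmx_1}g/\|e^{iLmx_1}g\|_Y$, then for each $\bar k$ at most one
$\Box_{\bar k}g_m$ is nonzero. So the left side is $N^{1/q}$.

(c) If $g_m=g(\cdot-Rme_1)$ with $e_1=(1,0,\dots,0)$, then
$\|\Box_{\bar k}\sum_mg_m\|_p\to N^{1/p}\|\Box_{\bar k}g\|_p$ as $R\to\infty$.
Only finitely many $\bar k$ contribute, so the left side tends to $N^{1/p}$.

Letting $N\to\infty$, we find $\rho\le1$, $\rho\le q$ and $\rho\le p$.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor}.} Since $\delta>1/r-1/q\ge0$,
H\"older's inequality gives
$\|f\|_{M^s_{p,q,r}}\lesssim\|(\langle j\rangle^\delta b_j(f))_j\|_{\ell^q}$. The
right side is at most $\|f\|_{M^{s+\delta}_{p,q}}$, because
$\langle\bar k\rangle^s\langle j\rangle^\delta
\le\langle(\bar k,j)\rangle^{s+\delta}$. Now apply Theorem \ref{main}.
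\hfill$\Box$

\begin{thebibliography}{9}
\footnotesize

\bibitem{CT} J. Cunanan and Y. Tsutsui, Trace operators on Wiener amalgam
spaces, arXiv:1601.05244.

\bibitem{Fei} H. G. Feichtinger, Modulation spaces on locally compact Abelian
groups, Technical Report, University of Vienna, 1983.

\bibitem{FHW} H. G. Feichtinger, C. Huang and B. Wang, Trace operators for
modulation, $\alpha$-modulation and Besov spaces, Appl. Comput. Harmon. Anal.
{\bf 30} (2011), 110--127; arXiv:0812.0020.

\bibitem{Jo} J. Johnsen, Traces of Besov spaces revisited, Z. Anal. Anwend.
{\bf 19} (2000), 763--779; arXiv:1703.07674.

\bibitem{TBM} J. Toft, D. G. Bhimani and R. Manna, Trace mappings on
quasi-Banach modulation spaces and applications to pseudo-differential
operators of amplitude type, arXiv:2010.16346.

\bibitem{Tr1} H. Triebel, Modulation spaces on the Euclidean $n$-space,
Z. Anal. Anwend. {\bf 2} (1983), 443--457.

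\bibitem{Tr2} H. Triebel, Theory of Function Spaces, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
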